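\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{On the hydrodynamic limit of disordered zero-range processes with condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
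We study the asymmetric zero-range process on $\Z^d$ with ergodic site disorder, which may have no product equilibria above a critical density. We prove the Euler hydrodynamic limit for all bounded initial profiles, supercritical ones included, in every dimension and for every finite range jump law with non-zero drift. The limit flux is constant above the critical density. An example shows that the scale on which we require the initial state to be mixed is sharp. Finally, we prove that stationary ergodic supercritical initial states converge to the critical equilibrium. The main tool is a comparison principle for the Green potential of a configuration.
\end{abstract}

\section{Introduction}

On the lattice $\Z^d$, $d\ge1$, we consider the zero-range process (z.r.p.) $\eta_t\in\Z_+^{\Z^d}$ with the generator
\begin{equation}\label{gen}
LF(\eta)=\sum_{x,z\in\Z^d}\alpha_x\,g(\eta(x))\,p(z)\,[F(\eta-1_x+1_{x+z})-F(\eta)].
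\end{equation}
The function $g$ is non-decreasing, $0=g(0)<g(1)$ and $g(\infty)=1$. The jump law $p$ has finite support, which generates the group $\Z^d$, and
$$
p(0)=0,\qquad m=\sum_z zp(z)\ne0 .
$$
The environment $\alpha=(\alpha_x)$ is a stationary ergodic random field with $\alpha_x\le1$ and $c=\essinf\alpha_0>0$. We write $\E$ for the average over $\alpha$.

For $0\le\beta<1$ let $\theta_\beta$ be the probability on $\Z_+$ with weights proportional to $\beta^n/(g(1)\cdots g(n))$, and let $R(\beta)$ be its mean. For $0\le\lambda<c$ the product measure $\nu_\lambda=\bigotimes_x\theta_{\lambda/\alpha_x}$ is invariant, and under it each site emits particles at mean rate $\lambda$, see \cite{And,BFL}. Its marginals have a uniformly bounded exponential moment, because $\lambda/\alpha_x\le\lambda/c<1$. Its density is
$$
\bar R(\lambda)=\E R(\lambda/\alpha_0),
$$
and $\rho_c=\bar R(c-)$ is called the critical density. It is finite when slow sites are rare enough. For instance, if $g(n)=\min(n,1)$ then $\rho_c=\E[c/(\alpha_0-c)]$. We define the flux by
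\begin{equation}\label{flux}
f(\rho)=0 \ \ (\rho\le0),\qquad f(\rho)=\bar R^{-1}(\rho)\ \ (0\le\rho<\rho_c),\qquad f(\rho)=c\ \ (\rho\ge\rho_c).
\end{equation}

\begin{lemma}\label{lem1}
The function $f$ is well defined, non-decreasing and $1$-Lipschitz. If $\rho_c<\infty$ then $\alpha_0>c$ almost surely, so that $\nu_c$ is defined as well.
\end{lemma}

\begin{proof}
Under $\theta_\beta$ the mean of $g(n)$ is $\beta$ and the mean of $ng(n)$ is $\beta(R+1)$. Hence the covariance of $n$ and $g(n)$ equals $\beta$, while $\Var g(n)\le\beta$. By the Cauchy inequality $\Var n\ge\beta$, and $R'(\beta)=\Var n/\beta\ge1$. Thus $\bar R$ is continuous on $[0,c)$ and $\bar R(\lambda')-\bar R(\lambda)\ge\lambda'-\lambda$ for $\lambda'>\lambda$. This proves the first assertion. The normalizing constant of $\theta_\beta$ is at least $1/(1-\beta)$, so $R(1-)=\infty$. This proves the second.
\end{proof}

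When space and time are both rescaled by a large factor $N$, the density is expected to solve
\begin{equation}\label{cl}
\rho_t+m\cdot\nabla f(\rho)=0,\qquad \rho(0,\cdot)=\rho_0\in L^\infty(\R^d).
\end{equation}
Recall \cite{Kr} that (\ref{cl}) has a unique entropy solution (e.s.). It is the bounded function $\rho\in C([0,\infty),L^1_{loc}(\R^d))$ with initial value $\rho_0$ such that
$$
|\rho-k|_t+m\cdot\nabla[\sign(\rho-k)(f(\rho)-f(k))]\le0
$$
in the sense of distributions for all $k\in\R$. It has finite speed of propagation. By uniqueness and Fubini's theorem, it is obtained by solving $\rho_t+f(\rho)_s=0$ on almost every line $s\mapsto a+sm$. Moreover, on such a line, and for compactly supported $\rho_0$, the primitive $H(t,s)=\int_{-\infty}^s\rho(t,a+rm)dr$ is the bounded Lipschitz viscosity solution of
\begin{equation}\label{hj}
H_t+f(H_s)=0
\end{equation}
with the corresponding initial value, see \cite{KaRi}.

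We now describe the initial states that we allow.

\begin{definition}\label{def1}
A uniformly bounded sequence of functions $\sigma_N:\Z^d\to\R$ has the \emph{profile} $\sigma\in L^\infty(\R^d)$ if there are integers $\ell_N\ge1$, with $\ell_N=o(\sqrt N)$ for $d\ge2$ and $\ell_N=o(N)$ for $d=1$, such that the functions
$$
a\mapsto\ell_N^{-d}\sum_{e\in[0,\ell_N)^d\cap\Z^d}\sigma_N(\lfloor Na\rfloor+e)
$$
converge to $\sigma$ in $L^1_{loc}(\R^d)$. A sequence of random configurations $\eta_0^N$ is \emph{admissible with the profile} $\rho_0$ if, for each $N$, the variables $\eta^N_0(x)$ are independent, their second moments are bounded uniformly in $N$ and $x$, and their means have the profile $\rho_0$.
\end{definition}

\begin{remark}\label{rem1}
Independent Poisson variables whose means are the cell averages of a bounded function $\rho_0\ge0$ are admissible, with $\ell_N=1$. So are uniformly bounded deterministic configurations with a profile. For $d=1$, having a profile just means weak convergence.
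\end{remark}

\begin{remark}\label{rem2}
A bounded stationary ergodic field almost surely has the constant profile equal to its mean. Indeed, take averages over cubes of a fixed side $\ell$. By the ergodic theorem, their mean absolute deviation over a box of size $N$ tends to a constant, which vanishes as $\ell\to\infty$. It remains to let $\ell_N$ grow slowly.
\end{remark}

Without disorder, convergence to the e.s. was proved in all dimensions by Rezakhanlou \cite{Rez}. Benjamini, Ferrari and Landim \cite{BFL} extended his method to site disorder, in the subcritical regime. Above $\rho_c$ the excess mass condenses on rare slow sites \cite{Ev,KF}, and there are no product equilibria to couple with. In this regime the hydrodynamic limit was proved by Sepp\"al\"ainen and Krug \cite{SK} for totally asymmetric jumps on $\Z$ and $g(n)=\min(n,1)$. Bahadoran, Mountford, Ravishankar and Saada \cite{BMRS20} proved it for nearest neighbour jumps on $\Z$ and general $g$. In that geometry they also allow certain non-ergodic environments and more general initial states, which we do not treat. Convergence to $\nu_c$ in large time was established in \cite{AFGL,BMRS17}, again for nearest neighbour jumps on $\Z$. The method of \cite{BGRS} needs no explicit equilibria, but it is one-dimensional and assumes bounded occupation numbers. To our knowledge, the supercritical hydrodynamic limit has remained open for $d\ge2$, and for $d=1$ with longer jumps.

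Our main result, Theorem~\ref{th1}, settles this problem: for almost every environment and all admissible initial states, the density converges to the e.s. of (\ref{cl}). Example~\ref{ex1} shows that the scale $\sqrt N$ in Definition~\ref{def1} cannot be enlarged. In Theorem~\ref{th2} we deduce convergence to $\nu_c$ from stationary ergodic supercritical states, in every dimension.

The starting point is Panov's proof of the weak completeness of the set of e.s., \cite[Section~6]{Pan22}, see also \cite{Pan09}. There the limit measure-valued function need not be a Dirac mass where the graph of the flux contains a segment. The weak limit is identified all the same, by showing that the potential (the primitive in $x$) of its difference with the true e.s. vanishes. Condensation is a loss of compactness of this kind, confined to the flat part of $f$, and it is invisible to a potential. Panov's theorem is false in several dimensions, where there is no primitive. We use in its place the Green potential of the jump law. The diffusion across the drift, which acts on the scale $\sqrt N$, is what removes the obstruction.

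We control the potential by a comparison principle rather than by the weighted entropy inequality of \cite{Pan22}, and here we borrow several other ideas. Stacks of instructions come from \cite{DF}, and the monotonicity that they give is familiar for queueing networks \cite{BF}. The use of the odometer as a potential, and of martingales built from Green functions, comes from internal aggregation models \cite{LP,JLS}. The passage to the limit follows the methods of monotone schemes \cite{BS} and of perturbed test functions \cite{Evans}.

\section{Some properties of the potential}

In Sections~2--4 the environment is fixed. Constants $C$ may depend on all fixed parameters, but not on $N$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $\exp(-N^\varepsilon)$ for some $\varepsilon>0$ and all large $N$. The estimates below are uniform over sites and times, so that we may intersect polynomially many of them. We denote $B_r=\{x\in\Z^d: |x|\le r\}$.

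Let $X_t$ be the random walk that starts from $0$ and makes steps with law $p$ at rate one. The generator of $x-X_t$ is
$$
\A u(x)=\sum_zp(z)\,(u(x-z)-u(x)).
$$
For $D\subset\Z^d$ put $\partial D=\{y\notin D: p(x-y)>0 \text{ for some } x\in D\}$ and $\bar D=D\cup\partial D$. The walk leaves every finite set. This gives the maximum principle: if $D$ is finite and $\A u\ge0$ on $D$, then the maximum of $u$ over $\bar D$ is attained on $\partial D$.

Let $G_D(x,y)$ be the expected number of visits to $x$ made by the walk $y+X_t$ before it leaves $D$. For finitely supported $\sigma$ (or finite $D$), the function $G_D\sigma(x)=\sum_yG_D(x,y)\sigma(y)$ vanishes outside $D$ and satisfies $\A G_D\sigma=-\sigma$ on $D$. We write $G=G_{\Z^d}$. Since $m\ne0$, we have $G_D(x,y)\le\kappa:=G(0,0)<\infty$. The probability that $|X_t-tm|\ge t|m|/2$ is exponentially small in $t$. Together with the strong Markov property this yields
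\begin{equation}\label{green}
G\sigma(x)=\int_0^\infty E\,\sigma(x-X_t)\,dt,\qquad \sup_x G1_{B_{LN}}(x)\le CN .
\end{equation}
In particular $\sum_{y\in B_{LN}}G_D(x,y)^2\le CN$. Let $\sigma(y)$, $y\in B_{LN}$, be independent and centered with bounded variances. Suppose that they are bounded by $N^{1/4}$, or that they have a bounded exponential moment. Then Bernstein's inequality shows that for each $x$
\begin{equation}\label{bern}
|G_D\sigma(x)|\le N^{2/3}\quad\text{w.h.p.}
\end{equation}

We construct the z.r.p. as follows. Each site $x$ has a Poisson clock of rate one, whose rings carry independent uniform marks in $[0,1]$. It also has a stack of independent instructions $e_{x,1},e_{x,2},\ldots$ with law $p$. When $x$ \emph{fires} for the $j$-th time, it sends one particle to $x+e_{x,j}$. The site fires at each ring whose mark is at most $\alpha_xg(\eta(x))$.

If each site $y$ has fired $V(y)$ times, we call $V$ the \emph{odometer}. The configuration has then changed by
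$$
\Theta V(x)=\sum_y\#\{j\le V(y):y+e_{y,j}=x\}-V(x)=\A V(x)+M(V)(x),
$$
where
$$
M(V)(x)=\sum_y\sum_{j\le V(y)}\big(1\{y+e_{y,j}=x\}-p(x-y)\big).
$$
Notice that $\Theta V(x)$ is non-decreasing in $V(y)$ for each $y\ne x$. Denoting by $W_t$ the odometer of the process at time $t$, we have $\eta_t=\eta_0+\Theta W_t$. The \emph{potential} of a finite configuration $\eta_t$ is
\begin{equation}\label{pot}
h_t=G\eta_t,\qquad\text{so that}\qquad h_t\ge0,\quad \A h_t=-\eta_t .
\end{equation}

\begin{proposition}\label{pro1}
Suppose that sites fire one at a time, finitely many times in all and at most $CN$ times each. Suppose that the next site to fire, or the decision to stop, is determined by the instructions already read and by randomness independent of the stacks. Let $D$ be finite or $D=\Z^d$, and let $x\in D$. Then w.h.p.
$$
|G_DM(V)(x)|\le N^{2/3}
$$
for all odometers $V$ that occur on the way.
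\end{proposition}

\begin{proof}
Put $u(y)=G_D(x,y)$ and $Pu(y)=\sum_zp(z)u(y+z)$. A firing at $y$ with instruction $e$ changes $G_DM(V)(x)$ by $u(y+e)-Pu(y)$. These are martingale increments, bounded by $\kappa$, with conditional variance $\gamma(y)=P(u^2)(y)-(Pu(y))^2$. If $D$ is finite, then $u=0$ outside $D$ and $u-Pu=1_x$ on $D$. Therefore, with norms in $\ell^2(\Z^d)$,
$$
\sum_y\gamma(y)=\|u\|^2-\|Pu\|^2\le2\langle u,u-Pu\rangle=2u(x)\le2\kappa .
$$
By Fatou's lemma the bound also holds for $D=\Z^d$. So the sum of the conditional variances does not exceed $2\kappa CN$. Freedman's inequality \cite{Fr} states that a martingale with increments bounded by $\kappa$ and total conditional variance at most $v$ reaches $\pm r$ with probability at most $2\exp(-r^2/(2v+2\kappa r))$. We take $r=N^{2/3}$.
\end{proof}

\begin{corollary}\label{cor1}
Let $\eta_0$ be supported in $B_{LN}$, and let $T,L'>0$. Then w.h.p., on $[0,TN]\times B_{L'N}$,
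\begin{equation}\label{hw}
|h_t-h_0+W_t|\le N^{2/3},\qquad 0\le W_t\le t+N^{2/3}.
\end{equation}
\end{corollary}

\begin{proof}
By the usual count of chains of successive rings, w.h.p. no site outside some $B_{CN}$ fires before time $TN$. The second estimate holds w.h.p. for the number of rings at each of polynomially many sites, and hence for $W_t$. Since $G\A W_t=-W_t$, we have $h_t=h_0-W_t+GM(W_t)$. We apply Proposition~\ref{pro1} to the process stopped when some site has fired $2TN$ times.
\end{proof}

We will compare the z.r.p. with the following \emph{open network} $\zeta_t$ in a finite set $D$, with a parameter $\lambda\in(0,c)$. The sites of $D$ fire by the zero-range rule. The sites of $\partial D$ fire at each ring whose mark is at most $\lambda$. Particles sent outside $D$ are discarded. Then $\zeta_t=\zeta_0+\Theta W^\zeta_t$ on $D$, where $W^\zeta$ is the odometer of the network. Constant functions solve the traffic equations, so by Jackson's theorem \cite{Ja} the restriction of $\nu_\lambda$ to $D$ is invariant.

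\begin{corollary}\label{cor2}
Let $D\subset B_{LN}$ and let $\zeta_0$ have the law $\nu_\lambda$. Then w.h.p. $|W_t^\zeta-\lambda t|\le CN^{2/3}$ on $[0,TN]\times\bar D$.
\end{corollary}

\begin{proof}
By monotonicity in $t$ it suffices to consider integer times. On $\partial D$ the odometer is a Poisson process of rate $\lambda$, and the estimate is clear. The function
$$
W^\zeta_t-\lambda t+G_D(\zeta_t-\zeta_0)-G_DM(W^\zeta_t)
$$
is annihilated by $\A$ on $D$ and coincides with $W^\zeta_t-\lambda t$ on $\partial D$. By the maximum principle it is $O(N^{2/3})$. Both $\zeta_t$ and $\zeta_0$ have the law $\nu_\lambda$, so (\ref{bern}) bounds $G_D(\zeta_t-\zeta_0)$. Proposition~\ref{pro1} bounds the last term.
\end{proof}

The next statement is the comparison principle. The initial states need not be ordered, and their occupation numbers may be arbitrarily large.

\begin{proposition}\label{pro2}
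Let $D\subset B_{LN}$. Let each of $\xi_t$, $\xi'_t$ be a z.r.p. or an open network in $D$, with deterministic initial states and with odometers $W$, $W'$. Suppose that a function $\Phi:\bar D\to[0,CN]$ satisfies
\begin{equation}\label{order}
\xi_0+\A\Phi\le\xi_0'\quad\text{on } D.
\end{equation}
Then the processes can be coupled so that w.h.p. the following holds for every $T$: if $W\le W'+\Phi$ on $[0,T]\times\partial D$, then $W\le W'+\Phi+3N^{2/3}$ on $[0,T]\times D$. The bound on the probability is uniform in $\xi_0$, $\xi_0'$ and $\Phi$.
\end{proposition}

\begin{proof}
We first build an odometer $V$ without using the clocks. Start from $V=V_0$, where $V_0=\lceil\Phi\rceil$ on $\bar D$ and $V_0=0$ elsewhere. Negative occupation numbers are allowed in this construction. As long as some $x\in D$ has $(\xi_0+\Theta V)(x)>\xi_0'(x)$, fire the first such site in a fixed order. Stop also if $\max V$ reaches $(C+4)N$.

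Consider the final $V$, and let $U=\{x\in D:V(x)>V_0(x)\}$. At a site of $U$ we had $\xi_0+\Theta V\ge\xi'_0$ just after its last firing, and since then the site could only receive particles. Put $Z=G_DM(V)$. By (\ref{order}), on $U$
$$
\A(V-\Phi-Z)=\Theta V-\A\Phi\ge0 .
$$
On $\bar D\setminus U$ we have $V-\Phi\le1$. By the maximum principle and Proposition~\ref{pro1}, w.h.p.
\begin{equation}\label{V}
\Phi\le V\le\Phi+1+2\max|Z|\le\Phi+3N^{2/3}\quad\text{on }\bar D.
\end{equation}
In particular the level $(C+4)N$ has not been reached, and therefore
\begin{equation}\label{stab}
\xi_0+\Theta V\le\xi'_0\quad\text{on } D.
\end{equation}

The construction read the instructions one at a time, for a bounded number of steps. Hence the unread instructions $e_{x,V(x)+j}$, $j\ge1$, are again independent with law $p$, and they are independent of the clocks. We run $\xi$ with the original stacks and $\xi'$ with the unread ones, using the same clocks and marks. Put $\widetilde W=V+W'$. By (\ref{stab}), on $D$
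$$
\xi'_t=\xi'_0+\Theta\widetilde W_t-\Theta V\ge\xi_0+\Theta\widetilde W_t .
$$
We have $W\le\widetilde W$ at time $0$, and also on $[0,T]\times\partial D$ by the hypothesis. We show by induction over the rings in $D$ that this inequality persists on $D$. It can break at a ring at $x$ only if $W(x)=\widetilde W(x)$ just before the ring. But then $\Theta W(x)\le\Theta\widetilde W(x)$, so $\xi(x)\le\xi'(x)$. Since $g$ is non-decreasing, $x$ fires in $\xi'$ whenever it fires in $\xi$. Thus $W\le V+W'$, and (\ref{V}) completes the proof.
\end{proof}

\section{Convergence of the potential along a line}

Fix $a\in\R^d$. We give each site $x$ the coordinates $(s,y)\in\R\times m^\perp$ defined by
\begin{equation}\label{coord}
x=N(a+sm)+\sqrt N\,y .
\end{equation}
For $d=1$ the variable $y$ is absent. Functions of $(s,y)$ will be regarded as functions of $x$. Let $z'$ be the orthogonal projection of $z$ on $m^\perp$. Since $\sum_zp(z)z'=0$, Taylor's formula gives, for smooth $\psi$ and locally uniformly in $(s,y)$,
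\begin{equation}\label{taylor}
-\A(N\psi)=\B\psi+O(N^{-1/2}),\qquad \B\psi=\psi_s-\frac12\sum_zp(z)\,D_y^2\psi(z',z').
\end{equation}

\begin{lemma}\label{lem2}
Let the functions $\sigma_N$ vanish outside $B_{LN}$ and have the profile $\sigma$. Put $\hat\sigma(a)=\int_0^\infty\sigma(a-rm)dr$. Every sequence of values of $N$ has a subsequence along which, for almost every $a$,
$$
N^{-1}G\sigma_N(x)-\hat\sigma(a+sm)\to0
$$
locally uniformly in the coordinates $(s,y)$.
\end{lemma}

\begin{proof}
The functions $u_N=N^{-1}G\sigma_N$ are uniformly bounded by (\ref{green}). On a fixed ball $B_{L'N}$, and for $T$ large enough, we have uniformly
\begin{equation}\label{rep}
u_N(x)=\int_0^TE\,\sigma_N(x-X_{Nr})\,dr+o(1).
\end{equation}
Write $X_t=\sum_zz\Pi_z$ with independent Poisson variables $\Pi_z$ of means $tp(z)$. Adding $1$ to one of them changes its law by $O(t^{-1/2})$ in total variation. The support of $p$ generates $\Z^d$, so the laws of $X_t$ and $X_t+e$ are at distance at most $C|e|t^{-1/2}$. By (\ref{rep}),
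$$
|u_N(x+e)-u_N(x)|\le C|e|N^{-1/2}+o(1).
$$
Further, for $0\le s\le1$ we have $|u_N(x')-Eu_N(x'-X_{Ns})|\le Cs$ and $E|X_{Ns}-Nsm|\le C\sqrt{Ns}$. Combining these estimates, we find that on $B_{L'N}$
\begin{equation}\label{equi}
|u_N(x')-u_N(x)|\le C(|s|^{1/2}+|y|)+o(1)\quad\text{if } x'-x=Nsm+\sqrt Ny,\ |s|\le1 .
\end{equation}

Averaging over cubes commutes with $G$. By (\ref{equi}) and the restriction on $\ell_N$, replacing $\sigma_N$ with the averages from Definition~\ref{def1} changes $u_N$ by $o(1)$. After this replacement we use (\ref{rep}), the law of large numbers for $X$ and the continuity of translations in $L^1$. They give $u_N(\lfloor N\cdot\rfloor)\to\hat\sigma$ in $L^1_{loc}$. Hence, for fixed $(s,y)$, the functions $a\mapsto u_N(\lfloor N(a+sm)+\sqrt Ny\rfloor)$ converge in $L^1_{loc}$ to $\hat\sigma(a+sm)$. Along a subsequence they converge for almost every $a$ and all $(s,y)$ in a countable dense set. By (\ref{equi}) this convergence is locally uniform in $(s,y)$.
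\end{proof}

For rational $\lambda>0$, $\lambda\ne c$, we introduce the bounded fields of mean zero
$$
\sigma^\lambda(x)=R(\lambda/\alpha_x)-\bar R(\lambda)\ \ (\lambda<c),\qquad
\sigma^\lambda(x)=1\{\alpha_x\le\lambda\}-\pi_\lambda\ \ (\lambda>c),
$$
where $\pi_\lambda=\E1\{\alpha_0\le\lambda\}>0$. For a closed box $Q\subset\R\times m^\perp$, let $D=D_N(Q)$ be the set of sites with coordinates in $Q$.

In the rest of this section the variables $\eta^N_0(x)$ are independent, have bounded second moments, do not exceed $N^{1/4}$, and vanish outside $B_{LN}$. We denote their means by $r_N(x)$ and put
$$
h^N(t,x)=N^{-1}G\eta^N_{Nt}(x).
$$

\begin{definition}\label{def2}
A point $a$ is \emph{regular} along a sequence of values of $N$ if, along this sequence:

(i) $N^{-1}Gr_N(x)-H_0(s)\to0$ locally uniformly in $(s,y)$, for some bounded Lipschitz function $H_0$;

(ii) $\max|G_D\sigma^\lambda|=o(N)$ for every box $Q$ and every rational $\lambda>0$, $\lambda\ne c$.
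\end{definition}

From now on $a$ is regular and $N$ runs through this sequence. By (\ref{bern}) and (\ref{hw}), on each bounded set of $(t,s,y)$ we have w.h.p.
\begin{equation}\label{apr}
H_0(s)-t-o(1)\le h^N\le H_0(s)+o(1).
\end{equation}

\begin{proposition}\label{pro3}
Let $Q$ be a box, $0\le t_1<t_2$ and $\delta>0$. Let $\psi(s,y)$ be smooth and $\lambda\ge0$ rational. Put
$$
\psi^\lambda=\psi-\lambda(t-t_1),\qquad\Sigma=(\{t_1\}\times\bar D)\cup([t_1,t_2]\times\partial D).
$$

(a) Suppose that $\lambda=0$, or that $0<\lambda<c$ and $\B\psi>\bar R(\lambda)$ on $Q$. Then w.h.p. the inequality $h^N\le\psi^\lambda$ on $\Sigma$ implies $h^N\le\psi^\lambda+\delta$ on $[t_1,t_2]\times D$.

(b) Suppose that $\lambda>c$, or that $0<\lambda<c$ and $\B\psi<\bar R(\lambda)$ on $Q$. Then w.h.p. the inequality $h^N\ge\psi^\lambda$ on $\Sigma$ implies $h^N\ge\psi^\lambda-\delta$ on $[t_1,t_2]\times D$.
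\end{proposition}

\begin{proof}
We restart the process at time $Nt_1$. Let $\eta$ and $h=G\eta$ be the configuration and the potential at this moment, and let $W^\eta(t)$ count the firings during $(Nt_1,Nt]$. All $o(N)$ terms below are uniform on $[t_1,t_2]\times\bar D$ and hold w.h.p. By (\ref{hw}),
\begin{equation}\label{restart}
Nh^N(t)=h-W^\eta(t)+o(N).
\end{equation}
Since $W^\eta\ge0$, this proves the case $\lambda=0$.

Let $0<\lambda<c$. Take $\zeta_0$ with the law $\nu_\lambda$, independent of the past, and set
$$
\Psi=N\psi+G_D(\zeta_0-\bar R(\lambda)).
$$
By (\ref{bern}) and Definition~\ref{def2}(ii), $\Psi=N\psi+o(N)$. By (\ref{taylor}), on $D$
\begin{equation}\label{Psi}
-\A\Psi=\zeta_0+\B\psi-\bar R(\lambda)+O(N^{-1/2}).
\end{equation}
We start the open network from $\zeta_0$ at time $Nt_1$. By Corollary~\ref{cor2}, its odometer at time $Nt$ is $W^\zeta(t)=N\lambda(t-t_1)+o(N)$.

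In case (a) put $\Phi=\Psi-h+\delta N/2$. If $h\le N\psi$ on $\bar D$, then $0\le\Phi\le CN$. By (\ref{pot}) and (\ref{Psi}), $\zeta_0+\A\Phi\le\eta$ on $D$ for large $N$. Conditionally on $\zeta_0$ and on the past, we apply Proposition~\ref{pro2} with the network as $\xi$ and the z.r.p. as $\xi'$. When its hypotheses fail, we couple the processes arbitrarily. By (\ref{restart}),
$$
W^\eta+\Phi-W^\zeta=N(\psi^\lambda-h^N+\delta/2)+o(N).
$$
If $h^N\le\psi^\lambda$ on $\Sigma$, this expression is non-negative on $[t_1,t_2]\times\partial D$. Hence it is at least $-3N^{2/3}$ on $[t_1,t_2]\times D$, which proves (a).

In case (b) put $\Phi=h-\Psi+\delta N/2$. If $h\ge N\psi$ on $\bar D$, then $0\le\Phi\le CN$, in view of (\ref{apr}). Now $\eta+\A\Phi=-\A\Psi\le\zeta_0$ on $D$, and we apply Proposition~\ref{pro2} with the roles exchanged. Since
$$
W^\zeta+\Phi-W^\eta=N(h^N-\psi^\lambda+\delta/2)+o(N),
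$$
we conclude in the same way.

It remains to treat $\lambda>c$. Let $S=\{x\in D:\alpha_x\le\lambda\}$. A site of $S$ fires only at rings with mark at most $\lambda$, so $W^\eta(t)\le N\lambda(t-t_1)+o(N)$ on $S$. If $h^N\ge\psi^\lambda$ on $\Sigma$, then by (\ref{restart})
\begin{equation}\label{slow}
h^N\ge\psi^\lambda-o(1)\quad\text{on }[t_1,t_2]\times(S\cup\partial D).
\end{equation}
Choose $K$ with $K\pi_\lambda>\max_Q\B\psi$, and put $\Psi=N\psi+KG_D\sigma^\lambda=N\psi+o(N)$. On $D\setminus S$ we have, for large $N$,
$$
\A\Psi=K\pi_\lambda-\B\psi+O(N^{-1/2})\ge0,\qquad \A(Nh^N(t))=-\eta^N_{Nt}\le0 .
$$
So, for each $t$, the maximum of $\Psi-Nh^N(t)$ over $\bar D$ is attained on $S\cup\partial D$. This extends (\ref{slow}) to all of $[t_1,t_2]\times D$.
\end{proof}

\begin{proposition}\label{pro4}
Let $H$ be the bounded Lipschitz viscosity solution of (\ref{hj}) with $H(0,\cdot)=H_0$. Then $h^N(t,\lfloor Na\rfloor)\to H(t,0)$ in probability for each $t\ge0$.
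\end{proposition}

\begin{proof}
We realize the processes for all $N$ on one probability space. The implications in Proposition~\ref{pro3} are events that concern the z.r.p. alone. Consider all boxes with rational vertices (in a fixed basis), rational $t_1,t_2,\delta,\lambda$, and polynomials $\psi$ with rational coefficients. By the Borel--Cantelli lemma, almost surely each of the corresponding implications holds for all large $N$, and so does (\ref{apr}). We fix such an outcome.

Let $\bar u(t,s,y)$ and $\underline u(t,s,y)$ be the upper and the lower limit of $h^N(t',x)$ as $N\to\infty$, $t'\to t$ and the coordinates of $x$ tend to $(s,y)$. These functions are upper and lower semicontinuous, respectively, and
\begin{equation}\label{bounds}
H_0(s)-t\le\underline u\le\bar u\le H_0(s).
\end{equation}
We claim that $\bar u$ is a viscosity subsolution, and $\underline u$ a supersolution, of
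\begin{equation}\label{tube}
u_t+f(\B u)=0,\qquad t>0 .
\end{equation}

Let $\varphi$ be smooth, and let $\bar u-\varphi$ have a strict local maximum, equal to $0$, at a point $w_0=(t_0,s_0,y_0)$ with $t_0>0$. Suppose that $\varphi_t+f(\B\varphi)>0$ at $w_0$. If $\varphi_t(w_0)>0$, put $\lambda=0$. Otherwise take a rational $\lambda$ with $-\varphi_t<\lambda<f(\B\varphi)$ at $w_0$. Then $0<\lambda<c$ and $\B\varphi(w_0)>\bar R(\lambda)$. In both cases $\varphi_t>-\lambda$ near $w_0$.

Fix a small rational box $Q$ with $(s_0,y_0)$ in its interior. For $t$ near $t_0$, the difference $\bar u-\varphi$ is bounded by a negative constant on $\partial Q$. Therefore, if rational $t_1<t_0<t_2$ are close enough to $t_0$, then
$$
\bar u<\varphi(t_1,\cdot)-\lambda(t-t_1)\quad\text{on }(\{t_1\}\times Q)\cup([t_1,t_2]\times\partial Q).
$$
At $w_0$ the opposite strict inequality holds, because $\varphi_t>-\lambda$. These inequalities, and the condition on $\B\varphi$, survive when $\varphi(t_1,\cdot)$ is replaced by a rational polynomial $\psi$ close to it in $C^2(Q)$. Then $h^N\le\psi^\lambda$ on $\Sigma$ for large $N$. By Proposition~\ref{pro3}(a), $\bar u(w_0)\le\psi^\lambda(w_0)+\delta$ for every $\delta>0$, which is a contradiction.

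For $\underline u$, suppose that $\varphi_t+f(\B\varphi)<0$ at a strict local minimum point of $\underline u-\varphi$. Take a rational $\lambda\ne c$ with $f(\B\varphi)<\lambda<-\varphi_t$ at this point. If $\lambda<c$, then $\B\varphi<\bar R(\lambda)$ there. We repeat the argument with reversed inequalities, using Proposition~\ref{pro3}(b). The claim is proved.

Next we show that $\bar u\le H$. Otherwise $\bar u-H-\gamma/(T-t)$ is positive at some point with $t<T$, for suitable $\gamma,T>0$. With $\langle y\rangle=(1+|y|^2)^{1/2}$, we maximize
$$
\bar u(t,s,y)-H(t',s')-\frac{(t-t')^2+(s-s')^2}{2\varepsilon}-\beta(\langle s\rangle+\langle y\rangle)-\frac{\gamma}{T-t}.
$$
For small $\beta>0$ the maximum exceeds a positive constant independent of $\beta$ and $\varepsilon$. Since $H$ is Lipschitz, $|t-t'|+|s-s'|\le C\varepsilon$ at a maximum point. By (\ref{bounds}), $t,t'>0$ there if $\varepsilon$ is small. Put $q=(s-s')/\varepsilon$. Subtracting the viscosity inequalities for (\ref{tube}) and (\ref{hj}), we get
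$$
\gamma/T^2+f(q+O(\beta))\le f(q).
$$
For small $\beta$ this contradicts Lemma~\ref{lem1}. The proof that $\underline u\ge H$ is symmetric. Thus $\bar u=\underline u=H$. The coordinates of $\lfloor Na\rfloor$ tend to $(0,0)$, and the assertion follows.
\end{proof}

\section{The hydrodynamic limit}

We can now state the main result. Recall that $W_t(x)$ is the number of jumps from $x$ up to time $t$.

\begin{theorem}\label{th1}
For almost every environment $\alpha$ the following holds. Let $\eta_0^N$ be any admissible sequence with a profile $\rho_0$, and let $\rho$ be the e.s. of (\ref{cl}). Then for all $t\ge0$ and $\phi\in C_c(\R^d)$
\begin{equation}\label{main}
N^{-d}\sum_x\phi(x/N)\,\eta^N_{Nt}(x)\to\int_{\R^d}\phi(a)\rho(t,a)\,da
\end{equation}
in probability. Moreover, in probability,
\begin{equation}\label{current}
N^{-1}W^N_{Nt}(\lfloor N\cdot\rfloor)\to\int_0^tf(\rho(r,\cdot))\,dr\quad\text{in } L^1_{loc}(\R^d).
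\end{equation}
\end{theorem}

In the proof, and in the next section, we also use the \emph{basic coupling}. In it each ring carries its own step with law $p$, and all processes use the same rings, marks and steps. This coupling preserves the order of configurations.

\begin{proof}
By Remark~\ref{rem2}, for almost every $\alpha$ each of the countably many fields $\sigma^\lambda$ has the profile $0$. We fix such an environment.

First we reduce to the setting of Section~3. The rates are bounded and $p$ has finite range. Hence, with probability tending to $1$, the evolution in $B_{L'N}$ up to time $Nt$ depends only on the initial state in some larger ball $B_{LN}$. The e.s. also has finite speed of propagation. So we may assume that $\eta^N_0=0$ outside $B_{LN}$, and that $\rho_0$ has compact support.

Next we replace $\eta^N_0$ by $\min(\eta^N_0,\lfloor N^{1/4}\rfloor)$. This changes each mean by $O(N^{-1/4})$ and keeps the profile. In the basic coupling, the expected number of removed particles is $O(N^{d-1/4})$, and each of them jumps at rate at most $1$. Thus neither (\ref{main}) nor (\ref{current}) is affected.

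Take any sequence of values of $N$. We apply Lemma~\ref{lem2} to $r_N$ and to the functions $\sigma^\lambda1_{B_{kN}}$, $k=1,2,\ldots$, which have the profile $0$, and we pass to a diagonal subsequence. For almost every $a$, condition (i) of Definition~\ref{def2} then holds with
$$
H_0(s)=\int_{-\infty}^s\rho_0(a+rm)\,dr .
$$
Given a box $Q$, choose $k$ so that $\bar D\subset B_{kN}$. The difference $G_D\sigma^\lambda-G(\sigma^\lambda1_{B_{kN}})$ is annihilated by $\A$ on $D$ and is $o(N)$ on $\partial D$. By the maximum principle, (ii) holds as well. So almost every $a$ is regular, and Proposition~\ref{pro4} gives
\begin{equation}\label{lim}
h^N(t,\lfloor Na\rfloor)\to\mathcal H(t,a):=\int_{-\infty}^0\rho(t,a+rm)\,dr
\end{equation}
in probability for almost every $a$. By (\ref{green}), (\ref{bern}) and (\ref{hw}), w.h.p. $0\le h^N\le C$ on each ball $B_{L'N}$. By Fubini's theorem and bounded convergence, (\ref{lim}) holds in $L^1_{loc}(da)$, in probability. The initial sequence of values of $N$ was arbitrary, so this is true along the whole sequence.

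For smooth $\phi$ we use (\ref{pot}) and sum by parts:
$$
N^{-d}\sum_x\phi(x/N)\eta^N_{Nt}(x)=-N^{-d}\sum_xh^N(t,x)\sum_zp(z)\,N\Big[\phi\Big(\frac{x+z}N\Big)-\phi\Big(\frac xN\Big)\Big].
$$
The right side converges to $-\int\mathcal H\,m\cdot\nabla\phi\,da=\int\phi\rho\,da$. Since the measures are non-negative, (\ref{main}) extends to continuous $\phi$. Finally, (\ref{current}) follows from (\ref{hw}), (\ref{lim}) and the identity $\mathcal H(0,\cdot)-\mathcal H(t,\cdot)=\int_0^tf(\rho(r,\cdot))dr$, which is the integrated form of (\ref{hj}).
\end{proof}

For $d\ge2$ the theorem becomes false if the initial state is mixed only on a scale larger than $\sqrt N$.

\begin{example}\label{ex1}
Let $d=2$, $m=(m_1,0)$ with $m_1>0$, and $\rho_c<\infty$. Take an integer $n\ge2\rho_c$ and integers $\ell_N$ with $\sqrt N\ll\ell_N\ll N$. Put $\eta_0^N(x)=n$ if $x\in[0,N)^2$ and $\lfloor x_2/\ell_N\rfloor$ is even, and $\eta^N_0(x)=0$ otherwise. The averages over squares of side $2\ell_N$ converge to $\frac n21_{[0,1]^2}$.

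Let $\rho$ be the e.s. with the initial function $n1_{[0,1]^2}$, and let $\mathcal H$ be as in (\ref{lim}). Along a subsequence, for almost every $a$ the distance from $Na_2$ to $\ell_N\Z$ is of larger order than $\sqrt N$. During a time $O(N)$ the walk $X$ moves by $O(\sqrt N)$ across the drift. Hence, by (\ref{rep}) and after a further extraction, almost every $a$ is regular along those $N$ for which $Na$ lies in an even stripe, with $H_0(s)=\mathcal H(0,a+sm)$. It is regular with $H_0=0$ along the remaining $N$. By Proposition~\ref{pro4} the potentials converge weakly to $\mathcal H/2$, and the density converges to $\rho/2$.

For $t<1/m_1$, the mass of $\rho/2$ in the half-plane $\{a_1>1\}$ is $m_1ct/2$. For the e.s. with the initial function $\frac n21_{[0,1]^2}$ this mass is $m_1ct$, because $f(n/2)=f(n)=c$. So the limit is not the e.s.
\end{example}

\section{The case of stationary initial states}

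Suppose now that the pair $(\alpha,\eta_0)$ is stationary and ergodic under the shifts of $\Z^d$. In this section $E$ and $P$ include the average over this pair.

\begin{theorem}\label{th2}
Let $\rho_c\le E\eta_0(0)<\infty$. Then for every bounded function $F$ of finitely many coordinates
$$
E[F(\eta_t)\mid\alpha,\eta_0]\to\int F\,d\nu_c\quad\text{in probability as } t\to\infty .
$$
\end{theorem}

\begin{proof}
Put $j(t)=E[\alpha_0g(\eta_t(0))]$. For any stationary ergodic pair with finite density,
\begin{equation}\label{ces}
\frac1t\int_0^tj(r)\,dr=\frac1tEW_t(0)\to f(E\eta_0(0)).
\end{equation}
For bounded $\eta_0$ this follows from (\ref{current}), Remark~\ref{rem2} and stationarity, since $W_t$ is dominated by the number of rings. Replacing $\eta_0$ by $\min(\eta_0,K)$ changes $j$ by at most $E(\eta_0(0)-K)^+$, as the basic coupling shows. This gives (\ref{ces}) in general.

We begin with a lower bound. Fix $\lambda\in(0,c)$. Using an independent field of i.i.d. uniform variables, take $\zeta_0$ with the conditional law $\nu_\lambda$ given $(\alpha,\eta_0)$. The triple $(\alpha,\eta_0,\zeta_0)$ is ergodic. We run the z.r.p. from $\eta_0$, from $\zeta_0$ and from $\max(\eta_0,\zeta_0)$ in the basic coupling. The third process dominates the other two. By (\ref{ces}), the first and the third have the same limiting rate $c$. Therefore
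\begin{equation}\label{gap}
\frac1t\int_0^tE\big[\alpha_0\big(g(\zeta_r(0))-g(\eta_r(0))\big)^+\big]dr\to0 .
\end{equation}
The coupling creates no discrepancies, so $q(t)=E(\zeta_t(0)-\eta_t(0))^+$ is non-increasing. Suppose that its limit is positive. Since $\zeta_t(0)$ has a fixed integrable law, there are $K$ and $\delta>0$ with $P(\eta_t(0)<\zeta_t(0)\le K)\ge\delta$ for all $t$. Given this event, the following happens during $[t,t+1]$ with probability bounded below. No site of $\partial\{0\}$ rings, and the origin rings exactly $\eta_t(0)$ times, always before $t+1/2$ and with marks below $cg(1)$. Then $\eta(0)=0<\zeta(0)$ throughout $[t+1/2,t+1]$. This contradicts (\ref{gap}). Hence
\begin{equation}\label{low}
P(\eta_t(x)\ge\zeta_t(x))\to1\quad\text{for every } x .
\end{equation}

The upper bound uses infinite piles on the slow sites, a device from \cite{AFGL,BMRS17}. Fix $b>c$ and put $S=\{x:\alpha_x\le b\}$. The support of $p$ generates $\Z^d$, so the environment seen from either of the walks $x\pm X_t$ is stationary and ergodic. Thus both walks reach $S$ almost surely. Let $\lambda_x\in[c,b]$ be the expected value of $\alpha$ at the point where $x-X_t$ first meets $S$. Then $\lambda_x=\alpha_x$ on $S$, while $\lambda_x<\alpha_x$ and $\A\lambda(x)=0$ outside $S$. These are the traffic equations. So the product measure $\nu^b$, with infinite piles on $S$ and marginals $\theta_{\lambda_x/\alpha_x}$ elsewhere, is invariant. Let $\zeta'$ be the process with the conditional initial law $\nu^b$ given $(\alpha,\eta_0)$, in the basic coupling with $\eta$.

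Call the particles of $(\eta-\zeta')^+$ extra particles, and let them leave each site in the order of arrival. No extra particles are created. Each of them makes independent steps with law $p$, and it disappears at the latest when it reaches $S$. None stays forever at a site $x\notin S$. Indeed, by stationarity the sequence $\zeta'_k(x)$, $k=1,2,\ldots$, almost surely returns to some bounded set infinitely often. By the conditional Borel--Cantelli lemma, infinitely many rings at $x$ then have a mark below $cg(1)$ and occur while $\zeta'(x)=0$. Each such ring moves an extra particle, if there is one. Thus every extra particle disappears in finite time. By translation invariance, $E(\eta_t(0)-\zeta'_t(0))^+$ is the expected number of extra particles that started from $0$ and survive at time $t$. It tends to $0$ by dominated convergence, and
\begin{equation}\label{up}
P(\eta_t(x)\le\zeta'_t(x))\to1\quad\text{for every } x .
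\end{equation}

Let $F$ be the indicator of an event $\{\eta(x)\ge n_x \text{ for all } x\in\Lambda\}$, with $\Lambda$ finite. By (\ref{low}) and (\ref{up}), the conditional expectation $E[F(\eta_t)\mid\alpha,\eta_0]$ lies between $\int Fd\nu_\lambda$ and $\int Fd\nu^b$, up to errors that tend to $0$ in $L^1$. By Lemma~\ref{lem1}, $\alpha_x>c$ for all $x$. So both integrals tend to $\int Fd\nu_c$ as $\lambda\uparrow c$ and $b\downarrow c$. By inclusion and exclusion, the conditional probability of each configuration on $\Lambda$ converges to its $\nu_c$-probability. Since $\nu_c$ is a probability measure on $\Z_+^{\Z^d}$, the assertion follows for all bounded $F$ that depend on the coordinates in $\Lambda$.
\end{proof}

\end{document}
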